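\documentclass[leqno]{article}
\usepackage{amsmath, amssymb}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frp}{\mathfrak p}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfR}{\mathbf R}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
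\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newcommand{\para}[1]{\medskip\noindent(#1)}
\newtheorem{thm}{Theorem}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1:}\ \it}{\par\medskip}

\begin{document}
\title{\bf The homogeneous projective varieties on which the Frobenius direct image of the structure sheaf is tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every positive characteristic, the varieties $G/P$ on which the Frobenius direct image of the structure sheaf is tilting. In characteristic at least 5 we show that this direct image has no higher self extension precisely when $G/P$ is a product of projective spaces, quadrics, point-hyperplane incidence varieties, and copies of the flag variety of $\Sp_4$.
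\end{abstract}

Let $G$ be a semisimple group over an algebraically closed field of characteristic $p>0$, $P$ a reduced parabolic subgroup, and $F$ the Frobenius morphism of $G/P$. The self extensions of $F_*\cO_{G/P}$ are the cohomology groups of the sheaf $\bar\cD$ of small differential operators. One calls $F_*\cO_{G/P}$ tilting if they vanish in positive degrees and $F_*\cO_{G/P}$ Karoubian generates the bounded derived category of coherent sheaves. This is the condition for a derived Beilinson--Bernstein equivalence for $\bar\cD$ \cite{HKR}. When $p$ exceeds the Coxeter number, generation follows from the work of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}, see \cite{Sa}, so the main question is the vanishing.

The vanishing is known for the projective spaces and $\SL_3/B$ \cite{Haa}, for $\Sp_4/B$ \cite{AK}, \cite{KY}, for the quadrics $Q_n$ \cite{La}, \cite{Sa}, \cite{Ac}, and for the varieties $\Fl(1,n;n+1)$ of incident points and hyperplanes in $\bbP^n$ \cite{Sa}. Samokhin \cite{Sa} conjectured it for every $G/P$ in large characteristic. Kaneda \cite{K} disproved this with the adjoint variety of type $\mathrm G_2$ for $p\geq11$. Raedschelders, \v Spenko and Van den Bergh \cite{RSV} then showed that $F_*\cO$ is not tilting on $\Gr(2,n)$, $n\geq5$; they credit a version of the case $n=5$ also to D.~Yang. Both papers proceed through a complete decomposition of $F_*\cO$ into indecomposables, which is available for very few varieties.

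We settle the question for all $G/P$. The known cases of vanishing turn out to be the only ones.

\begin{thm}
Let $p\geq5$. One has $\Ext^i(F_*\cO_{G/P},F_*\cO_{G/P})=0$ for all $i>0$ if and only if $G/P$ is a product of varieties from the list
\[
\bbP^n\ (n\geq1),\qquad Q_n\ (n\geq3),\qquad \Fl(1,n;n+1)\ (n\geq2),\qquad \Sp_4/B.
\]
\end{thm}

\begin{thm}
Let $p$ be any prime. The sheaf $F_*\cO_{G/P}$ is tilting if and only if $G/P$ is a product of varieties from the same list, with $p>n$ for each factor $\bbP^n$, $Q_n$ or $\Fl(1,n;n+1)$, and $p>3$ if $\Sp_4/B$ occurs.
\end{thm}

We do not classify the vanishing alone for $p=2,3$. The proofs use no decomposition of $F_*\cO_{G/P}$ and no character formula. Most of the self extensions come from the zeros of a single vector field.

\begin{thm}
Let $G$ be simple. Suppose that the zero set of the vector field on $G/P$ given by a highest root vector has an irreducible component of codimension $\ell$.

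{\rm(i)} If $k$ is an integer with $kp>\ell+1$, then $\Ext^i(F_*\cO_{G/P},F_*\cO_{G/P})\neq0$ for some $i\in[\ell-2k,\ell]$.

{\rm(ii)} If $\ell\geq3$ and $p>\ell+1$, then $\Ext^{\ell-2}(F_*\cO_{G/P},F_*\cO_{G/P})\neq0$.
\end{thm}

In Kaneda's example $\ell=3$, so (ii) gives his nonzero $\Ext^1$ for all $p\geq5$. The same holds for $\SL_4/B$. On $G/B$ one may take $\ell=h^\vee-1$, with $h^\vee$ the dual Coxeter number.

Our starting point is the Koszul resolution of $\bar\cD$ by crystalline differential operators, which Samokhin \cite{Sa} used to prove vanishing. We construct cocycles for it in Kempf's Grothendieck--Cousin complex \cite{Ke}. Local cohomology along Schubert varieties was used earlier by Kashiwara and Lauritzen \cite{KaLa} to disprove $\cD$-affinity for the full sheaf of differential operators. That is a different property: for $p>2$ the quadrics $Q_{2m}$, $m\geq2$, belong to our list but are not $\cD$-affine \cite{Ra}. Two series of symplectic flag varieties escape Theorem 3, and we treat them in $4^\circ$ by invariant theory. Three verifications at small primes are placed in the appendix.

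\sect{1}{Two resolutions}

\para{1.1}
Let $\Bbbk$ be the base field. Until $5^\circ$ we take $G$ simple and simply connected. Fix a maximal torus $T$ and a Borel subgroup $B$ with $T\subset B\subset P$. The roots of $B$ are the negative ones, and $B^+$ is the opposite Borel subgroup. Let $R$ be the root system, $R_P$ the set of roots of $P$, $\theta$ the highest root, and $\rho$ half the sum of the positive roots. In simply laced types all roots count as long, and we number simple roots as Bourbaki does. Let $W^P$ be the set of minimal representatives of $W/W_P$, with the Bruhat order. Put $w\bullet\nu=w(\nu+\rho)-\rho$. Weights carry the dominance order.

Put $\cP=G/P$, and let $\cL(M)$ be the sheaf associated to a $P$-module $M$. With $\frg$ and $\frp$ the Lie algebras of $G$ and $P$, the tangent sheaf is $\cT=\cL(\frg/\frp)$. We take $F$ to be the absolute Frobenius morphism, so that $F^*\cL(M)=\cL(M^{[1]})$. Symmetric and divided powers are written $S^a$ and $\Gamma^a$. For a complex of sheaves $\rH^i$ means hypercohomology. The sheaf $\bar\cD={\mathcal E}nd_{\cO^p}(\cO)$ satisfies
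\[
\rH^i(\bar\cD)\simeq\Ext^i_\cP(F_*\cO,F_*\cO).
\]

\para{1.2}
Let $\cD$ be the sheaf of crystalline differential operators. Its order filtration has associated graded $S(\cT)$. We recall the following from \cite[\S\S1--2]{BMR}. For a vector field $\xi$ the element $\xi^p-\xi^{[p]}$ is central. These elements identify the centre of $\cD$ with the symmetric algebra over $\cO^p$ of the Frobenius twist $\cT'$ of $\cT$. The sheaf $\cD$ is locally free over its centre, and $\bar\cD$ is the quotient of $\cD$ by all $\xi^p-\xi^{[p]}$.

Hence $\bar\cD$ is resolved by the Koszul algebra $\cA$, where
\[
\cA^{-j}=(\wedge^j\cT')\otimes_{\cO^p}\cD=F^*(\wedge^j\cT)\otimes_\cO\cD,\qquad d\xi'=\xi^p-\xi^{[p]},
\]
and $\xi'\in\cT'$ corresponds to $\xi$. We regard $\cA$ as a $G$-equivariant complex of locally free left $\cO$-modules. Right multiplication by a vector field from $\frg$ is an endomorphism of this complex.

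As $\xi^p-\xi^{[p]}$ acts as zero on $\cO$, applying operators to the function 1 gives chain maps
\[
\ev_j:\cA\to F^*(\wedge^j\cT)[j],\qquad\omega\otimes\delta\mapsto\delta(1)\omega\quad\text{on }\cA^{-j}.
\]
They vanish on $\cA\frg$.

\para{1.3}
For $k\geq1$ let $\cA_{<k}$ be the subcomplex formed by the $\cA^{-j}$ with $j<k$. The differential, restricted to $F^*(\wedge^k\cT)\otimes1$, induces $T$-equivariant maps
\[
\partial:\rH^{i+k}(F^*\wedge^k\cT)\xrightarrow{\ \iota\ }\rH^i(\cA/\cA_{<k})\to\rH^{i+1}(\cA_{<k}).
\]
The map $\ev_k$ factors through $\cA/\cA_{<k}$, and $\ev_k\circ\iota$ is the identity.

If $\partial\eta=0$, then $\iota\eta$ lifts to $\rH^i(\cA)$. If $\rH^i(\cA)=\rH^{i+1}(\cA)=0$, the second arrow is an isomorphism of right $\frg$-modules. In that case $\partial\eta\in\rH^{i+1}(\cA_{<k})\frg$ forces $\iota\eta\in\rH^i(\cA/\cA_{<k})\frg$, and so $\eta=\ev_k\iota\eta=0$. This gives

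\begin{stmt}{Lemma}
Let $0\neq\eta\in\rH^{i+k}(F^*\wedge^k\cT)$.

{\rm(i)} If $\partial\eta=0$, then $\rH^i(\bar\cD)\neq0$.

{\rm(ii)} If $\partial\eta\in\rH^{i+1}(\cA_{<k})\frg$, then $\rH^i(\bar\cD)\neq0$ or $\rH^{i+1}(\bar\cD)\neq0$.
\end{stmt}

\para{1.4}
For $w\in W^P$ the cell $X_w=B^+wP/P$ has codimension $\ell(w)$. The affine chart $\Omega_w=wB^+P/P$ has coordinates $x_\gamma$ of weight $-\gamma$, $\gamma\in w(R\setminus R_P)$. In it $X_w$ is defined by the ideal $I_w=(x_\gamma\mid\gamma<0)$. For a locally free sheaf $\cE$, possibly of infinite rank, put
\[
\rK_w(\cE)=\rH^{\ell(w)}_{X_w}(\Omega_w,\cE)=\rK_w(\cO)\otimes_{\cO(\Omega_w)}\cE(\Omega_w),\qquad
\rK^i(\cE)=\bigoplus_{\ell(w)=i}\rK_w(\cE).
\]
These form the Grothendieck--Cousin complex \cite{Ke}. It is exact as a functor of $\cE$ and computes $\rH^\bullet(\cE)$. For a bounded complex of such sheaves, the total complex computes the hypercohomology. The component $\rK_u\to\rK_w$ of the differential is zero unless $u<w$.

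A basis of $\rK_w(\cO)$ consists of the monomials with negative exponents in the $x_\gamma$, $\gamma<0$, and nonnegative exponents in the others. The monomial $\sigma_w=\prod_{\gamma<0}x_\gamma^{-1}$ has weight $w\bullet0$ and is killed by $I_w$. All other monomials have smaller weight. Therefore
\[
\text{each weight of $\rK_w(\cL(M))$ is $\leq w\bullet\nu$ for some weight $\nu$ of $M$.}\tag{1}
\]

\sect{2}{Zeros of a highest root vector}

\para{2.1}
Let $e\in\frg$ be a root vector for $\theta$, viewed also as a vector field on $\cP$. Its zero set is $B^+$-stable, and contains $wP$ if and only if $w^{-1}\theta\in R_P$. Its irreducible components are therefore the closures of the $X_w$ with $w\in W^P$ minimal subject to $w^{-1}\theta\in R_P$.

Fix such a $w$, and put $\ell=\ell(w)$ and $\sigma=\sigma_w$. For $u>w$ one has $u\bullet0<w\bullet0$, so $\sigma$ is a cocycle of $\rK^\bullet(\cO)$ by (1.4.1). The coefficients of $e$ on $\Omega_w$ lie in $I_w$. Hence
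\[
\sigma\otimes e=0\ \text{ in }\rK^\ell(\cT),\qquad
\sigma\otimes e^{p-1}=0\ \text{ in }\rK^\ell(\cD),\qquad
\sigma\otimes e'=0\ \text{ in }\rK^\ell(F^*\cT).\tag{1}
\]

\para{2.2}
Let $k\geq1$. Dualize the Koszul resolution of $S^k(\frp^*)$ \cite[II.12.12]{J} and apply $F^*$. This gives a right resolution of $F^*\cL(\Gamma^k\frp)$,
\[
\cR:\quad\cO\otimes\Gamma^k\frg^{[1]}\to F^*\cT\otimes\Gamma^{k-1}\frg^{[1]}\to\dots\to F^*\wedge^k\cT.
\]
Let $e_i\in\Gamma^i\frg^{[1]}$ be the $i$-th divided power of the twist of $e$. We choose signs so that the differential sends $\omega\otimes e_i$ to $-e'\wedge\omega\otimes e_{i-1}$.

By (2.1.1) the element $c=\sigma\otimes e_k$ lies in $\rK_w(F^*\cL(\Gamma^k\frp))$. It is a nonzero cocycle of weight $kp\theta+w\bullet0$. By (1.4) it is not a coboundary if the following holds.

\medskip\noindent
$(*)_k$\quad There are no $u\in W^P$ with $u<w$, $\ell(u)=\ell-1$, and weights $\beta_1,\dots,\beta_k$ of $\frp$ such that $p\sum_i(\theta-u\beta_i)\leq u\rho-w\rho$.
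\medskip

Suppose that $u$ and the $\beta_i$ violate $(*)_k$. By the minimality of $w$ we have $u\beta_i\neq\theta$, and so $\langle u\beta_i,\theta^\vee\rangle\leq1$. Pairing with the dominant coroot $\theta^\vee$ yields
\[
kp\leq p\sum_i(2-\langle u\beta_i,\theta^\vee\rangle)\leq\langle u\rho-w\rho,\theta^\vee\rangle\leq\langle\rho-w\rho,\theta^\vee\rangle\leq\ell+1.\tag{1}
\]
For the last step, $\rho-w\rho$ is the sum of the $\ell$ positive roots made negative by $w^{-1}$. Equality there requires $w^{-1}\theta<0$. In particular, $(*)_k$ holds whenever $kp>\ell+1$.

\para{2.3}
We now lift $c$ to a complex made of copies of $\cA$. As $e^{[p]}=0$, one has $de'=e^p$ in $\cA$. Following Tate's resolution \cite{T} of $\Bbbk$ over $\Bbbk[e]/(e^p)$, let $\cN=\bigoplus_{m=0}^{2k}\cA z_m$ be the free left $\cA$-module with $z_m$ of degree $-m$. Set $z_m=0$ for $m<0$ and
\[
dz_m=\begin{cases}e\,z_{m-1}-e'z_{m-2}&\text{if $m$ is odd},\\ e^{p-1}z_{m-1}-e'z_{m-2}&\text{if $m$ is even},\end{cases}
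\]
extended by the Leibniz rule. Then $d^2=0$, because $de'=e^p$, $ee'=e'e$ and $e'e'=0$. The complex $\cN$ has a filtration with subquotients $\cA[m]$, $m\in[0,2k]$.

Define an $\cO$-linear map $\phi:\cN\to\cR[2k]$ by
\[
\phi(az_{2i})=\ev_j(a)\otimes e_i\qquad\text{for $a\in\cA^{-j}$ and $i+j=k$},
\]
and by zero on all other summands $\cA^{-j}z_m$. This is a chain map. Indeed, in $d(az_m)$ the term $(da)z_m$ is killed by $\phi$ because the $\ev_j$ are chain maps. The term in $z_{m-1}$ is killed because the $\ev_j$ vanish on $\cA e$. The remaining term $-e'az_{m-2}$ matches the differential of $\cR$.

By (2.1.1) the element $\sigma\otimes z_{2k}$ is a cocycle of degree $\ell-2k$ in the total complex of $\rK^\bullet(\cN)$, and $\phi$ sends it to $c$. Under $(*)_k$ we conclude that $\rH^{\ell-2k}(\cN)\neq0$. Hence $\rH^{\ell-2k+m}(\cA)\neq0$ for some $m\in[0,2k]$.

\para{2.4}
Suppose now that $\ell\geq3$ and that $(*)_1$ holds. As $\rH^\ell(\cO)=0$, the cocycle $\sigma$ is the coboundary of some $\tau\in\rK^{\ell-1}(\cO)$. By (2.1.1), $\tau\otimes e'$ is a cocycle of $\rK^\bullet(F^*\cT)$. Its class $\eta$ is nonzero, since the connecting map $\rH^{\ell-1}(F^*\cT)\to\rH^\ell(F^*\cL(\frp))$ sends it to the class of $c$.

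Likewise $\tau\otimes e$ is a cocycle of $\rK^\bullet(\cT)$. It is a coboundary, because $\rH^i(\cT)=0$ for $i>0$ in every characteristic \cite{De}. Right multiplication by $e^{p-1}$ is an $\cO$-linear map $\cT\to\cD$. It sends $\tau\otimes e$ to $\tau\otimes e^p$, which represents $\partial\eta$. So $\partial\eta=0$, and (1.3)(i) applies.

\para{2.5}
To sum up, we have the following statement, which contains Theorem 3.

\begin{stmt}{Theorem}
If $(*)_k$ holds, for instance if $kp>\ell+1$, then $\rH^i(\bar\cD)\neq0$ for some $i\in[\ell-2k,\ell]$. If $(*)_1$ holds and $\ell\geq3$, then $\rH^{\ell-2}(\bar\cD)\neq0$.
\end{stmt}

\sect{3}{Components of codimension at least 3}

\para{3.1}
Put $h^\vee=1+\langle\rho,\theta^\vee\rangle$. For a long root $\beta$ put $t(\beta)=\langle\rho,\beta^\vee\rangle$ if $\beta>0$, and $t(\beta)=\langle\rho,\beta^\vee\rangle+1$ if $\beta<0$. A simple reflection changes $t(\beta)$ by at most 1, since $|\langle\alpha,\beta^\vee\rangle|\leq1$ for roots $\alpha\neq\pm\beta$. If $\beta\neq\theta$, then $\beta$ is not dominant, and some simple reflection increases $t(\beta)$. Thus
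\[
\min\{\ell(w)\mid w\beta=\theta\}=h^\vee-1-t(\beta).\tag{1}
\]
The set $\Sigma=\{w\in W\mid w^{-1}\theta\in R_P\}$ is stable under right multiplication by $W_P$, so its minimal elements lie in $W^P$. It is also closed upwards, as $u\leq w$ implies $u^{-1}\theta\geq w^{-1}\theta$. We exhibit three kinds of minimal elements.

(a) Let $J$ be a connected component of the Dynkin diagram of the Levi factor of $P$ which contains a long root. Let $\theta_J$ be its highest root and $h_J^\vee$ its dual Coxeter number. Take $w$ of minimal length with $w\theta_J=\theta$. If $u<w$, then $u^{-1}\theta>\theta_J$, and no root of $P$ exceeds $\theta_J$. So $w$ is minimal in $\Sigma$, with $\ell=h^\vee-h^\vee_J$.

(b) Suppose that the Levi factor has no long root. Take $w\in\Sigma$ of minimal length. By (1), $w^{-1}\theta=-\alpha$ for a long simple root $\alpha$, and $\ell=h^\vee-1$.

(c) Let $G$ be of type $\mathrm A_n$, $n\geq3$, and let the Levi factor have simple roots $\alpha_3,\dots,\alpha_n$. Take $w$ of minimal length with $w^{-1}\theta=-\alpha_1$, so that $\ell=h^\vee-1=n$. If $u=ws_\gamma<w$, then $u^{-1}\theta=-s_\gamma\alpha_1$ is positive by (1). It is not orthogonal to $\alpha_1$, and hence is not in $R_P$. So $w$ is minimal in $\Sigma$.

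From (a), (b) and (2.5) we get, for example,

\begin{stmt}{Corollary}
If $p>h^\vee\geq4$, then $\rH^{h^\vee-3}(G/B,\bar\cD)\neq0$. If $a\geq2$, $b\geq3$ and $p>b+1$, then $\rH^{b-2}(\Gr(a,a+b),\bar\cD)\neq0$.
\end{stmt}

\para{3.2}
Let $p\geq5$. We list, up to diagram automorphisms, the $\cP$ for which none of (a), (b), (c) gives $\ell\geq3$. In case (b) we need $h^\vee\leq3$, which leaves $\bbP^1$, $\SL_3/B$, $Q_3$ and $\Sp_4/B$. Otherwise there is a $J$ as in (a), and every such $J$ has $h_J^\vee\geq h^\vee-2$.

\begin{itemize}
\item Type $\mathrm A_n$, $h^\vee=n+1$. If $J=\mathrm A_{n-1}$, we get $\bbP^n$. If $J=\{\alpha_2,\dots,\alpha_{n-1}\}$, we get $\Fl(1,n;n+1)$. If $J=\{\alpha_3,\dots,\alpha_n\}$, then by (c) the root $\alpha_1$ forms another component of the Levi diagram. This forces $n=3$ and $\cP=Q_4$.
\item Type $\mathrm B_n$, $n\geq3$, $h^\vee=2n-1$. Either $J=\mathrm B_{n-1}$, or $n=3$ and $J=\mathrm A_2$. We get $Q_{2n-1}$ and $Q_6$.
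\item Type $\mathrm C_n$, $n\geq2$, $h^\vee=n+1$. If $J=\mathrm C_{n-1}$, we get $\bbP^{2n-1}$. If $J=\mathrm C_{n-2}$, $n\geq3$, we get the variety of isotropic planes and the variety of isotropic flags of type $(1,2)$.
\item Type $\mathrm D_n$, $n\geq4$, $h^\vee=2n-2$. Here $J=\mathrm D_{n-1}$, and we get $Q_{2n-2}$.
\item Type $\mathrm G_2$. We get $Q_5$.
\item Types $\mathrm F_4,\mathrm E_6,\mathrm E_7,\mathrm E_8$. Here $h^\vee=9,12,18,30$ and $h_J^\vee\leq5,8,12,18$ respectively, so nothing remains.
\end{itemize}

\para{3.3}
For any other $\cP$ take $w$ from (3.1) with $\ell\geq3$. We look for $k$ with $2k<\ell$ satisfying $(*)_k$. The choice $k=\lfloor(\ell-1)/2\rfloor$ has $kp>\ell+1$, except when $\ell=4$ and $p=5$.

Suppose then that $\ell=4$, $p=5$, and that $u$ and $\beta$ violate $(*)_1$. All the inequalities in (2.2.1) are equalities. So $w^{-1}\theta<0$, $u\theta=\theta$, and $\langle\beta,\theta^\vee\rangle=1$. In particular, $\beta$ is a positive root of the Levi factor. We are in case (b) or (c), with $w^{-1}\theta=-\alpha$ for a simple root $\alpha$ and $h^\vee=5$. The type is therefore $\mathrm A_4$, $\mathrm B_3$ or $\mathrm C_4$.

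In type $\mathrm A_4$ the reflection $u^{-1}w$ would send $-\alpha$ to $\theta$, whereas $\theta+\alpha$ is not a multiple of a root. In type $\mathrm B_3$ we would have $\beta=\alpha_3$, which is orthogonal to $\theta$. In type $\mathrm C_4$ one has $w=s_1s_2s_3s_4$, $u=s_2s_3s_4$ and $u\rho-w\rho=5\alpha_1$. Hence $u\beta=\theta-\alpha_1$ and $\beta=\alpha_1+\alpha_2+\alpha_3$. Thus $\cP$ is the Lagrangian Grassmannian $\LG(4,8)$, on which a self extension is found in (A.2). With (2.5) this proves

\begin{stmt}{Proposition}
Let $p\geq5$ and suppose that $\rH^i(\cP,\bar\cD)=0$ for all $i>0$. Then $\cP$ is in the list of Theorem 1, or is the variety of isotropic planes or of isotropic flags of type $(1,2)$ in a symplectic space of dimension $2n\geq6$.
\end{stmt}

\sect{4}{Two symplectic series}

\para{4.1}
Let $p\geq5$, let $(V,\omega)$ be a symplectic space of dimension $2n\geq6$, and let $G=\Sp(V)$. Let $\cG$ be the variety of isotropic planes, with tautological bundle $\cU$. Let $\cF$ be the variety of isotropic flags $\cU_1\subset\cU$, and $\pi:\cF\to\cG$ the projection. We pull sheaves back from $\cG$ to $\cF$ without change of notation; this does not alter their cohomology.

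For $\nu=(\nu_1,\nu_2)$ put $\cO(\nu)=\cU_1^{-\nu_1}\otimes(\cU/\cU_1)^{-\nu_2}=\cL(\nu_1\ve_1+\nu_2\ve_2)$. Thus $\alpha_1=(1,-1)$. Let $\nabla(\mu)$, $\Delta(\mu)$, $L(\mu)$ denote the induced, Weyl and simple $\GL_2$-modules, and also the associated bundles on $\cG$, with $\nabla(1,0)=\cU^*$. Then
\[
\bfR\pi_*\cO(\nu)=\begin{cases}\nabla(\nu)&\text{if $\nu_1\geq\nu_2$},\\0&\text{if $\nu_1=\nu_2-1$},\\ \Delta(\nu_2-1,\nu_1+1)[-1]&\text{if $\nu_1\leq\nu_2-2$}.\end{cases}\tag{1}
\]

Put $\cW=V\otimes\cU^*$. Let $\hat\cT$ be the kernel of the surjection $\cW\to\det\cU^*$ which sends $f$ to the form $\omega(fu,u')+\omega(u,fu')$. For $\cP=\cG$ or $\cF$ there is an exact sequence
\[
0\to\cH\to\hat\cT\to\cT\to0.
\]
For $\cG$ the bundle $\cH$ is ${\mathcal E}nd(\cU)$, with weights $\alpha_1,0,0,-\alpha_1$. For $\cF$ it is the stabilizer of $\cU_1$ in ${\mathcal E}nd(\cU)$, with weights $0,0,-\alpha_1$. Restriction to $\cU$ maps $\frg$ to $\rH^0(\hat\cT)$, so that $\cS=S(\hat\cT)$ is a graded $S(\frg)$-algebra.

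\para{4.2}
Let $\mu_1\geq\mu_2\geq2-2n$ and $\mu_1+\mu_2\geq0$. We compute the higher cohomology of $\cS\otimes\nabla(\mu)$.

First, $\cO(\mu)$ has no higher cohomology if $\mu_2>2-2n$. For $\mu_2\geq0$ this is Kempf's theorem. For $\mu_2<0$ the bundle is acyclic on the fibres $\bbP^{2n-3}$ of $\cF\to\bbP(V)$. If $\mu_2=2-2n$, the same fibration shows that the only cohomology is $\rH^{2n-3}=S^{\mu_1}V^*$.

The map $\cW^*\to\hat\cT^*$ of total spaces is a torsor under $\det\cU$, trivial locally on $\cG$. Hence $\cS$ is resolved by the normalized Hochschild complex
\[
\cC^i=S(\cW)\otimes S^{>0}(\det\cU^*)^{\otimes i}.
\]
Tensor products preserve good filtrations \cite[II.4.21]{J}. So for $i>0$ the sheaf $\cC^i\otimes\nabla(\mu)$ is filtered by bundles $\nabla(\mu')$ with $\mu'_2>\mu_2$, and has no higher cohomology. The same is true of the kernel of $S^a\cW\otimes\nabla(\mu)\to S^aV\otimes\nabla(\mu_1+a,\mu_2)$.

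We claim that the complex $\rH^0(\cC^\bullet\otimes\nabla(\mu))$ is exact in positive degrees. Let $E=\Bbbk^2$, let $x=(x_i)$ be linear coordinates on $\mathrm{Hom}(E,V)$, and let $q(x)$ be the nondegenerate quadratic form expressing isotropy. The injective maps in the normal cone $q=0$ form a $\GL(E)$-torsor over $\cG$, with complement of codimension $2n-2$. So the bundle associated to a $\GL(E)$-module $M$ has global sections $(\Bbbk[x]/(q)\otimes M)^{\GL(E)}$.

Choose a basis $s$ of $\det E^*$ and a basis $(y_i)$ of $V\otimes E^*$ such that $\cW\to\det\cU^*$ reads $y_i\mapsto sx_i$. Give $x,y,s$ the weights $1,-1,-2$. Our complex is the part of weight $\mu_1+\mu_2$ of the Hochschild complex of $\bbG_a$, acting by $y\mapsto y+sx$ on $(\Bbbk[x,y]/(q)\otimes\nabla(\mu))^{\SL(E)}$.

Now $\Bbbk[x,y]=S(V\otimes E\otimes E')$ for a second plane $E'$. Here $\bbG_a$ is a root subgroup of $\SL(E')$, and our weights are those of its maximal torus. By the Cauchy formula \cite{ABW}, $M=\Bbbk[x,y]\otimes\nabla(\mu)$ has a good filtration for $\SL(E)\times\SL(E')$. The weight $r$ part of $\rH^i(\SL(E)\times\bbG_a,M)$ is
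\[
\rH^i\bigl(\SL(E)\times\SL(E'),\,M\otimes\bfR\Gamma(\bbP^1,\cO(r))\bigr).
\]
It vanishes for $i>0$ if $r\geq-1$, and for $i>1$ if $r=-2$. As $q$ is invariant of weight 2, it follows that $\rH^i(\SL(E)\times\bbG_a,M/qM)$ vanishes for $i>0$ in all weights $r\geq0$. Finally $M/qM$ has a good filtration for $\SL(E)$, so this group equals $\rH^i(\bbG_a,(M/qM)^{\SL(E)})$. The claim follows, and the spectral sequence of $\cC^\bullet\otimes\nabla(\mu)$ gives

\begin{stmt}{Lemma}
For $\mu$ as above and $i>0$ one has $\rH^i(\cS\otimes\nabla(\mu))=0$, unless $\mu_2=2-2n$ and $i=2n-3$. In that case it is $\bigoplus_{a\geq0}S^aV\otimes S^{\mu_1+a}V^*$, on which $\frg\subset V\otimes V^*$ acts by multiplication.
\end{stmt}

\para{4.3}
By the linkage principle, each composition factor $L(\mu')\neq L(\mu)$ of $\nabla(\mu)$ has $\lfloor(\mu'_1-\mu'_2)/p\rfloor<\lfloor(\mu_1-\mu_2)/p\rfloor$. Induction using (4.2) therefore shows, for $\mu_1+\mu_2\geq0$ and $\mu_2>2-2n$, that
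\[
\rH^i(\cS\otimes L(\mu))=0\quad\text{for }i>\lfloor(\mu_1-\mu_2)/p\rfloor.\tag{1}
\]
Call a complex {\it negligible} if its hypercohomology vanishes in positive degrees. From (1), (4.2) and (4.1.1) we obtain

\begin{stmt}{Corollary}
Let $m\geq0$, $\nu_1+\nu_2\geq0$ and $\nu_2-\nu_1\leq pm$. If $\nu_1>1-2n$ and $\nu_2>2-2n$, then $\cS\otimes\cO(\nu)[m]$ is negligible.
\end{stmt}

\para{4.4}
We use three Koszul resolutions \cite{ABW}:
\begin{itemize}
\item the left resolution of $S(\cT)$ with terms $\cS\otimes\wedge^{b'}\cH$;
\item the left resolution of $\wedge^j\cT$ with terms $\Gamma^b\cH\otimes\wedge^{j-b}\hat\cT$;
\item the right resolution of $\wedge^r\hat\cT$ with terms $\wedge^{r-s}\cW\otimes(\det\cU^*)^s$.
\end{itemize}
Filter the bundles made from $\cH$ and $\cW$ by line bundles on $\cF$. Then $S(\cT)\otimes F^*(\wedge^j\cT)[j]$ is obtained by finitely many extensions from complexes
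\[
\cS\otimes\cO(\nu)[m],\qquad\nu=\nu'+p\nu''+p\nu''',\qquad m=j+b'+b-s,\qquad b+s\leq j.
\]
We call these its {\it pieces}. Here $\nu'$, $\nu''$, $\nu'''$ are weights of $\wedge^{b'}\cH$, $\Gamma^b\cH$ and $\wedge^{j-b-s}\cW\otimes(\det\cU^*)^s$ respectively. The extensions are $S(\frg)$-linear. They are $T$-equivariant after twisting the pieces by characters coming from the factor $V$ of $\cW$.

One has $\nu'\in\{0,\pm\alpha_1\}$, and the entries of $\nu'''$ are nonnegative. Thus every piece satisfies
\[
\nu_1+\nu_2\geq0,\qquad|\nu_1-\nu_2|\leq2b'+p(j+b-s)\leq pm,\qquad\nu_1,\nu_2\geq-bp-\min(b',1).\tag{1}
\]
For $\cP=\cF$ one also has $\nu_2\geq0$.

Put $(N,\kappa)=(2n-2,\alpha_1)$ if $\cP=\cG$, and $(N,\kappa)=(2n-1,-\alpha_1)$ if $\cP=\cF$. Set
\[
k=\lceil N/p\rceil,\qquad i_0=N-1-2k.
\]
Then $i_0\geq1$: for $N=4,5$ one has $k=1$, and for $N\geq6$ one has $2k\leq2(N+4)/5\leq N-2$. Since $(k-1)p<N$, (1) and (4.3) give two facts.
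\begin{itemize}
\item[(2)] A piece with $b<k$ and $b'=0$ is negligible.
\item[(3)] A piece with $j<k$ is negligible, unless $N=(k-1)p+1$, $j=b=k-1$, $b'\geq1$ and $\nu=N\kappa$.
\end{itemize}

\para{4.5}
By (4.4.2), taken in degree 0 of $\cS$, the map $F^*(\wedge^k\cT)[k]\to F^*(\Gamma^k\cH)[2k]$ has negligible fibre. Hence
\[
\rH^{i_0+k}(F^*\wedge^k\cT)\simeq\rH^{N-1}(F^*\Gamma^k\cH).
\]
The weights of $F^*\Gamma^k\cH$ are multiples $t\alpha_1$, and $|t\alpha_1+\rho|^2=|\rho|^2+2t(t+1)$ with $\rho=(n,\dots,1)$. This norm is largest only at the weight $kp\kappa$, which has multiplicity one. As $kp\geq N$, the weight $kp\kappa+\rho$ is regular and is negative on exactly $N-1$ positive coroots. Let $\lambda+\rho$ be its dominant conjugate. Explicitly,
\[
\lambda=(kp+2n-2-N)\ve_1+(kp-N)\ve_2.
\]
If $\lambda\leq u\bullet\nu$, then $|\lambda+\rho|\leq|\nu+\rho|$, with equality only if $\lambda=u\bullet\nu$. By (1.4), applied on $G/B$, the $\lambda$-weight space of the Cousin complex of $F^*\Gamma^k\cH$ is therefore a single line, placed in degree $N-1$. So there is a nonzero class
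\[
\eta\in\rH^{i_0+k}(F^*\wedge^k\cT)\quad\text{of weight }\lambda.
\]
If $N\neq(k-1)p+1$, then $\cA_{<k}$ is negligible by (4.4.3) and the order filtration. Then $\partial\eta=0$, and $\rH^{i_0}(\bar\cD)\neq0$ by (1.3)(i).

\para{4.6}
Suppose finally that $N=(k-1)p+1$. Put $M=\bigoplus_aS^aV\otimes S^{2n-2+a}V^*$. We first check that
\[
\text{for $i>2k-1$,}\qquad\rH^i(\cS\otimes\cO(N\kappa))=\begin{cases}M&\text{if $i=N-1$},\\0&\text{otherwise}.\end{cases}\tag{1}
\]
For $\cP=\cG$ this is (4.2). For $\cP=\cF$ one has $\bfR\pi_*\cO(N\kappa)=\Delta(\mu)[-1]$, where $\mu=(2n-2)\alpha_1$ and $\mu_1-\mu_2=(2k-2)p$. By (4.3.1) the maps $\Delta(\mu)\to L(\mu)\to\nabla(\mu)$ induce isomorphisms on $\rH^i(\cS\otimes-)$ for $i>2k-2$. So (4.2) applies again.

The $S(\frg)$-module $M$ is generated by $M_0=S^{2n-2}V^*$. To see this, identify $V^*$ with $V$ and write $S(V^*)\otimes S(V)=\Bbbk[x,y]$. Then $\frg$ is spanned by the $x_iy_j+x_jy_i$. Modulo these elements $x_ix_jy_l$ is symmetric in $i,j$ and skew in $j,l$. It is therefore zero, as $p$ is odd.

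By (1) and (4.4.3), no piece with $j=k-1$ has cohomology above degree $i_0+1$. Exactly one has cohomology in that degree, namely the one with $b'=1$, $\nu=N\kappa$ and $m=2k-1$. Hence
\[
\bar H=\bigoplus_a\bar H_a=\bigoplus_a\rH^{i_0+1}(S^a\cT\otimes F^*(\wedge^{k-1}\cT)[k-1])
\]
is a quotient of $M$, with $M_0$ placed in degree $a=1$.

Let $H_a=\rH^{i_0+1}(F^*(\wedge^{k-1}\cT)\otimes\cD_{\leq a}[k-1])$, where $\cD_{\leq a}$ is the order filtration. The vanishing in degree $i_0+2$ gives exact sequences $H_{a-1}\to H_a\to\bar H_a\to0$. So $H_1$ is a quotient of $M_0$, and for $a\geq2$ the space $H_a$ is the sum of the image of $H_{a-1}$ and of $H_{a-1}\frg$.

The pieces with $j<k-1$ are negligible, so $H=\rH^{i_0+1}(\cA_{<k})$ is the direct limit of the $H_a$. Thus $H/H\frg$ is a quotient of $S^{2n-2}V^*$ as a $T$-module. The coefficient of $\ve_1$ in $\lambda$ is $2n-3+p>2n-2$, so $\lambda$ is not a weight of $H/H\frg$. Consequently $\partial\eta\in H\frg$, and (1.3)(ii) applies. Together with (4.5), this proves

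\begin{stmt}{Proposition}
Let $p\geq5$ and $n\geq3$. On both $\cG$ and $\cF$ one has $\rH^i(\bar\cD)\neq0$ for some $i>0$.
\end{stmt}

\sect{5}{The classification}

\para{5.1}
For $G$ semisimple, $G/P$ is a product of flag varieties of simple groups. The sheaves $F_*\cO$ and $\bar\cD$ are the external tensor products of those of the factors. By the K\"unneth formula, the higher cohomology of $\bar\cD$ vanishes on the product if and only if it vanishes on each factor.

For $p\geq5$ the vanishing holds on $\bbP^n$ \cite{Haa}, on $Q_n$ and $\Fl(1,n;n+1)$ \cite{Sa}, and on $\Sp_4/B$ \cite{AK}, \cite{KY}. By (3.3) and (4.6) it fails on every other flag variety of a simple group. Theorem 1 follows.

As $G/P$ is Frobenius split \cite{BK}, $F_*\cO$ is a direct summand of $F^r_*\cO$ for every $r\geq1$. Hence

\begin{stmt}{Corollary}
Let $p\geq5$. If $G/P$ is not a product of varieties from the list of Theorem 1, then every $F^r_*\cO_{G/P}$, $r\geq1$, has a nonzero higher self extension.
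\end{stmt}

\para{5.2}
We turn to generation. For $P\subset P'$ the derived direct image along $G/P\to G/P'$ is essentially surjective and takes $F_*\cO$ to $F_*\cO$. So generation on $G/P$ implies generation on $G/P'$. An external product of generators is a generator. Thus it suffices to prove Theorem 2 for $G$ simple. By adjunction,
\[
\text{$F_*\cO$ does not generate if $\rH^\bullet(F^*\cE)=0$ for some vector bundle $\cE\neq0$.}\tag{1}
\]

Suppose that $F_*\cO_\cP$ is tilting. Let $P'\supset P$ be a maximal parabolic subgroup, and let $\cO(-r)$ be the canonical bundle of $G/P'$. By Kodaira vanishing \cite{BK} and Serre duality, $\cO(-j)$ is acyclic for $0<j<r$. Taking $\cE=\cO(-1)$ in (1), we find $p\geq r$.

This gives $p>n$ for $\bbP^n$ and $\Fl(1,n;n+1)$, $p>3$ for $\Sp_4/B$, and $p\geq n$ for $Q_n$. On $Q_n$ with $p=n$, the sheaf $F_*\cO$ is a sum of copies of $\cO,\dots,\cO(1-n)$ \cite{La}, \cite{Ac}, which do not generate. With Theorem 1, the conditions of Theorem 2 are therefore necessary when $p\geq5$.

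Let $p\leq3$. One has $r=2-\langle2\rho',\alpha^\vee\rangle$, where $2\rho'$ is the sum of the positive roots of the Levi factor of $P'$ and $\alpha$ is the omitted simple root. Each component of the Levi diagram contributes at least its rank to $r-2$. So $r$ exceeds the rank of $G$, which is then at most 2. In rank at most 2 only type $\mathrm G_2$ is not covered above. Its two values of $r$ are 5 and 3. This leaves the adjoint variety with $p=3$, which is excluded in (A.3).

\para{5.3}
Conversely, let $\cP$ be in the list, with the stated bound on $p$. The vanishing holds by the references in (5.1), which cover $\bbP^n$ and $\Fl(1,n;n+1)$ in every characteristic. Generation holds whenever $p$ exceeds the Coxeter number \cite{BMR}, \cite{Sa}. This covers $\Sp_4/B$, all $Q_n$ with $p>n$, and type $\mathrm A_n$ with $p>n+1$. The remaining case $p=n+1$ in type $\mathrm A_n$ is (A.4). Theorem 2 follows.

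\bigskip
\begin{center}{\bf Appendix}\end{center}

\para{A.1}
We use two rules for line bundles on $G/B$ \cite[II.5.4]{J}. Let $\alpha$ be simple and $a=\langle\nu+\rho,\alpha^\vee\rangle$. If $a=0$, then $\cL(\nu)$ is acyclic. If $-p<a<0$, then $\rH^i(\cL(\nu))\simeq\rH^{i-1}(\cL(s_\alpha\bullet\nu))$ for all $i$.

\para{A.2}
Let $\cP=\LG(4,8)$ and $p=5$, with tautological bundle $\cU\subset V\otimes\cO$. The weights of $F^*\cU$, shifted by $\rho=(4,3,2,1)$, are
\[
(-1,3,2,1),\quad(4,-2,2,1),\quad(4,3,-3,1),\quad(4,3,2,-4).
\]
In each, move the negative entry to the right end, change its sign, and move it left until it is next to an equal entry. Every step is allowed by (A.1), so $F^*\cU$ is acyclic. The exact sequence $0\to\wedge^2\cU\to\cU\otimes V\to S^2V\otimes\cO\to\cT\to0$ now gives
\[
\rH^i(F^*\cT)\simeq\rH^{i+2}(F^*\wedge^2\cU)\quad\text{for }i\geq1.
\]
Of the six weights $\rho-5(\ve_i+\ve_j)$, $i<j$, four are singular. The two with $i+j=5$ are images of $\rho$ under reflections. So $F^*\wedge^2\cU$ has Euler characteristic $-2$.

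The canonical bundle is $F^*\det\cU$, and $(\wedge^2\cU)^*\otimes\det\cU\simeq\wedge^2\cU$. Hence $\rH^i(F^*\wedge^2\cU)$ is dual to $\rH^{10-i}(F^*\wedge^2\cU)$, and it is nonzero for some $i\geq5$. Therefore $\rH^j(F^*\cT)\neq0$ for some $j\geq3$.

On the other hand, $S^a\cT=S^a(S^2\cU^*)$ is filtered by Schur functors of $\cU^*$ \cite{Bo}. By Kempf's theorem $\rH^j(\cD)=0$. Now (1.3)(i) with $k=1$ yields $\rH^{j-1}(\bar\cD)\neq0$.

\para{A.3}
Let $G$ be of type $\mathrm G_2$, let $P$ have the short simple root $\alpha_1$ in its Levi factor, and let $p=3$. In the basis of fundamental weights, $s_1(a,b)=(-a,a+b)$ and $s_2(a,b)=(a+3b,-b)$. Let $\cE$ be the rank 2 homogeneous bundle with weights $(1,-1)$ and $(-1,0)$. The weights of $F^*\cE$, shifted by $\rho$, are $(4,-2)$ and $(-2,1)$. The chains of simple reflections
\[
(4,-2)\to(-2,2)\to(2,0),\qquad(-2,1)\to(2,-1)\to(-1,1)\to(1,0)
\]
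show by (A.1) that $F^*\cE$ is acyclic. By (5.2.1), $F_*\cO_\cP$ does not generate.

\para{A.4}
We show that $F_*\cO$ generates on $\GL_p/B$, by the usual translation argument. For $p=2$ this is clear, so let $p$ be odd. Put $\rho=(p-1,\dots,0)$ and $\cE(x)=F_*\cL(x-\rho)$ for $x\in\bbZ^p$. Let $\langle F_*\cO\rangle$ be the subcategory Karoubian generated by $F_*\cO=\cE(\rho)$.

Let $V$ be the natural module. The sheaf $V\otimes\cE(x)$ is filtered by the $\cE(x+\ve_i)$. The Casimir element acts $\cO$-linearly on it, and acts on the $i$-th subquotient by $2x_i$ plus a scalar independent of $i$. So $V\otimes\cE(x)$ splits according to the residues of the $x_i$ modulo $p$. The same holds for $V^*\otimes\cE(x)$ and the $\cE(x-\ve_i)$.

Suppose that $\cE(x)\in\langle F_*\cO\rangle$ and that the $x_i$ are distinct modulo $p$. Then each $\cE(x+\ve_i)$ lies in $\langle F_*\cO\rangle$. If $x_j\equiv x_i+1$, a summand of $V^*\otimes\cE(x+\ve_i)$ has the two subquotients $\cE(x)$ and $\cE(x+\ve_i-\ve_j)$. So the latter also lies in $\langle F_*\cO\rangle$.

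The moves $x\mapsto x+\ve_i-\ve_j$ commute with the affine Weyl group $W\ltimes p\bbZ R$, and they take $\rho$ to its images under the Coxeter generators. They therefore reach the whole orbit of $\rho$. In particular, $\langle F_*\cO\rangle$ contains $\cE(\rho+p\nu)=F_*\cO\otimes\cL(\nu)$ for every $\nu\in\bbZ R$, and hence its summand $\cL(\nu)$. These include all powers of an ample line bundle, which generate. By (5.2), $F_*\cO$ then generates on every $\GL_p/P$.

\end{document}
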